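\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ol}{\overline}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MDM}{\mathbf{MDM}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\MNST}{\mathbf{MNST}}
\newcommand{\ulMDM}{\mathbf{\underline{M}DM}}
\newcommand{\ulMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\ulMPST}{\mathbf{\underline{M}PST}}
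\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\pj}{\mathrm{proj}}
\newcommand{\qp}{\mathrm{qp}}
\newcommand{\prp}{\mathrm{prop}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CI}{\mathit{CI}}
\newcommand{\MV}{\mathit{MV}}
\newcommand{\Zar}{\mathit{Zar}}
\newcommand{\Pen}{\mathit{Pen}}
\newcommand{\bcube}{{\ol{\square}}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\colim}{\varinjlim}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
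\newtheorem{rk}[lemma]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{A Zariski presentation of motives with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, the category $\MDM_\gm^\eff$ is presented by cube invariance
and explicit Mayer-Vietoris triangles of Zariski type. With projective modulus
pairs as generators, the pull-backs of one square on $\P^1$ are enough. This
sharpens the presentation of Kahn and Miyazaki \cite{KM}, which uses squares of
Nisnevich type. Coefficients are integral, and resolution of singularities is
not used.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

The relations which define Voevodsky's category $\DM_\gm^\eff$ over a field $k$
are $\A^1$-invariance and the Mayer-Vietoris triangles of \emph{open} covers
\cite{Voe}. The triangles of Nisnevich covers are consequences of these. This
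is due to Voevodsky for perfect $k$ (see \cite[\S 4.4]{BV}), and to Druzhinin
and Sosnilo \cite{DS} in general.

For motives with modulus, the generators are the proper modulus pairs
$M=(\ol M,M^\infty)$, which form an additive category $\MCor$, and $\A^1$ is
replaced by $\bcube=(\P^1,\infty)$. Kahn and Miyazaki \cite[Th.~1]{KM} obtained
the presentations
\begin{equation}\label{eq-KM}
\begin{aligned}
\left(K^b(\MCor)/\langle \CI+\MV\rangle\right)^\natural&\iso\MDM_\gm^\eff,\\
D(\MPST)/\langle\Z_\tr(\CI)+\Z_\tr(\MV)\rangle^\loc&\iso\MDM^\eff.
\end{aligned}
\end{equation}
Here $\MPST$ is the category of $\MCor$-modules, $\natural$ is idempotent
completion, and $\langle\ \rangle$, $\langle\ \rangle^\loc$ denote the thick
and the localising subcategory generated. The collection $\CI$ consists of the
complexes $M\otimes\bcube\to M$. The collection $\MV$ comes from the ``MV
squares'', which are certain compactifications of elementary Nisnevich squares.
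In \cite{KM} they are singled out by the exactness of a sequence of sheaves. In
the revised form of the theory \cite{Miy,KM2,KMSY3} they are singled out by a
geometric condition which implies this exactness; either convention may be used
below. In both cases \eqref{eq-KM} corresponds to the Nisnevich variant of
Voevodsky's definition, not to the original one.

Do open covers suffice, as they do for Voevodsky? We show that they do. For a
coherent ideal $I\subset\sO_{\ol M}$, put
\[M\langle I\rangle=(\Bl_I\ol M,\ M^\infty+E),\]
where $E$ is the exceptional divisor and $M^\infty$ stands for its own
pull-back. Consider the following relations.
\begin{description}
\item[Zariski complexes] for $M$ proper and $I+J=\sO_{\ol M}$,
\[M\langle IJ\rangle\to M\langle I\rangle\oplus M\langle J\rangle\to M.\]
\item[Pencil complexes] for $(X,D)$ proper and a morphism $\phi:X\to\P^1$ whose
fibres $E_0,E_\infty$ over $0,\infty$ are Cartier divisors,
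\[(X,D+E_0+E_\infty)\to(X,D+E_0)\oplus(X,D+E_\infty)\to(X,D).\]
\end{description}
Pencil complexes are special Zariski complexes. Write $\Zar$ for the collection
of all Zariski complexes.

\begin{Th}\label{th-zar}
Let $k$ be any field. Then $\langle\CI+\Zar\rangle=\langle\CI+\MV\rangle$ in
$K^b(\MCor)$, and there are equivalences of categories
\begin{align*}
\left(K^b(\MCor)/\langle \CI+\Zar\rangle\right)^\natural&\iso\MDM_\gm^\eff,\\
D(\MPST)/\langle\Z_\tr(\CI)+\Z_\tr(\Zar)\rangle^\loc&\iso\MDM^\eff.
\end{align*}
\end{Th}

Both the generators and the relations can be cut down further. Let
$\MCor^\pj\subset\MCor$ be the full subcategory of pairs with projective total
space, $\MPST^\pj$ its category of modules, and $\CI^\pj$, $\Pen^\pj$ the
$\bcube$-invariance and pencil complexes of such pairs.

\begin{Th}\label{th-pencil}
Let $k$ be any field. There are equivalences of categories
\begin{align*}
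\left(K^b(\MCor^\pj)/\langle \CI^\pj+\Pen^\pj\rangle\right)^\natural
&\iso\MDM_\gm^\eff,\\
D(\MPST^\pj)/\langle\Z_\tr(\CI^\pj)+\Z_\tr(\Pen^\pj)\rangle^\loc&\iso\MDM^\eff.
\end{align*}
\end{Th}

The relations in Theorem \ref{th-pencil} involve neither sheaves, nor \'etale
morphisms, nor blow-ups. Two natural strengthenings of these theorems are false
(\S\ref{s-counter}). Without $\CI$, the Zariski complexes do not generate
$\MV$. If non-projective generators are kept, $\CI$ and the pencil complexes do
not generate $\Zar$.

Here is an outline of the proof. In \S\ref{s-red} we deduce Theorem
\ref{th-zar} from a descent statement, Theorem \ref{t-descent}, and in
\S\ref{s-further} we deduce the latter from \'etale excision for local rings,
Theorem \ref{t-local}. This order of reductions is the one of \cite{DS}, where
the local statement is Voevodsky's \'etale excision theorem. Voevodsky's method
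of standard triples was adapted to moduli by Saito \cite{Sai}, whose results on
cohomology concern smooth total spaces over a perfect field. We have to allow
arbitrary singularities along the modulus, and our local rings are the
non-noetherian local rings of a relative Riemann-Zariski space (see \cite{Tem},
and \cite{KeM} for modulus pairs). Instead of standard triples we use two
principles, which read roughly as follows.
\begin{quote}
(A) Excision holds for an \'etale neighbourhood which is open in a finite flat
cover with smooth interior.
\end{quote}
\begin{quote}
(B) Two \'etale charts which agree to a high enough order have the same effect
on a given class with supports.
\end{quote}

These are Theorem \ref{t-finite} and Proposition \ref{p-rigid}. Both come from
one observation, made in \S\ref{s-homotopy}. A class with supports in the zero
locus $Z$ of an ideal $I$ is already trivialised on some $M\langle I^n\rangle$.
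Pull it back to $M\otimes\bcube$, with coordinate $\lambda$ on $\bcube$. After
a blow-up at $\lambda=\infty$, the modulus of $\bcube$ trivialises the class
outside the locus where the functions $\lambda a$, $a\in I^n$, are regular and
vanish. So one may perturb equations by such functions, whatever happens to
them elsewhere. For (A), we remove in this way the constant term of a
polynomial defining the cover. The two principles are combined in
\S\ref{s-local}, and Theorem \ref{th-pencil} is proved in \S\ref{s-pencil}.

\section{Review of modulus pairs}

\subsection{Pairs}
We follow \cite{KMSY1}. A \emph{modulus pair} $M=(\ol M,M^\infty)$ consists of
a separated $k$-scheme of finite type and an effective Cartier divisor whose
complement $M^\circ$ is smooth. The group
$\ulMCor(M,N)\subset\Cor(M^\circ,N^\circ)$ is generated by the elementary
correspondences whose closure in $\ol M\times\ol N$ is proper over $\ol M$ and
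satisfies $M^\infty\ge N^\infty$ on its normalization. In particular,
identities between morphisms can be checked on interiors. One sets
$M\otimes\bcube=(\ol M\times\P^1,M^\infty\times\P^1+\ol M\times\infty)$.

For $u:Y\to\ol M$ we write $M_Y=(Y,u^*M^\infty)$ when this is a modulus pair,
and $M-Z=M_{\ol M-Z}$ for $Z$ closed. An \emph{admissible blow-up} of $\ol M$
is a blow-up with centre supported in $|M^\infty|$. It induces an isomorphism
in $\ulMCor$ \cite[Prop.~1.9.2]{KMSY1}. Admissible blow-ups form a cofiltered
system, are stable under composition, and dominate all proper modifications
which are trivial over $M^\circ$ \cite[5.1.4, 5.7.12]{RG}.

Let $Z(I)$ be the closed subscheme defined by $I$. There are morphisms
\[M-Z(I)\to M\langle I^{n+1}\rangle\to M\langle I^n\rangle\to M.\]
A morphism $u:\ol N\to\ol M$ with $u(N^\circ)\subset M^\circ$ defines a
morphism $N\to M\langle I\rangle$ as soon as
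\begin{equation}\label{eq-lift}
I\sO_{\ol N}=\sO(-E')\text{ is invertible, and }N^\infty\ge u^*M^\infty+E'.
\end{equation}

Let $q:Y\to\ol M$ be finite locally free with $q^{-1}(M^\circ)$ smooth. The
transpose of its graph is a morphism ${}^tq:M\to M_Y$, and $q\circ{}^tq$ is the
degree of $q$. If $u:N\to M$ is given by a morphism of schemes, then
${}^tq\circ u$ is the cycle of the scheme $N^\circ\times_{\ol M}Y$, because $q$
is flat.

\subsection{Presheaves}
Throughout, $\sA$ denotes either $\ulMCor$ or its full subcategory
$\ulMCor^\qp$ of pairs with quasi-projective total space. Thus the full
subcategory $\sA^\prp$ of proper pairs is $\MCor$ or $\MCor^\pj$. A
\emph{module} is an additive presheaf of abelian groups, and $\Z_\tr$ is the
Yoneda embedding. We say that a complex of modules $F$ \emph{kills} a bounded
complex of pairs $Q$ if the total complex $F(Q)$ is acyclic. Equivalently,
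$\Hom(\Z_\tr(Q),F[i])=0$ in the derived category for all $i$.

A \emph{compactification} of $M\in\sA$ is a triple $(X,D,\Sigma)$, where
$D,\Sigma$ are effective Cartier divisors on $X$, such that
$(X,D+\Sigma)\in\sA^\prp$, $\ol M=X-|\Sigma|$ and $M^\infty=D|_{\ol M}$.
Compactifications exist: embed $\ol M$ densely in a proper (resp.\ projective)
scheme, and blow up its complement and the closure of $M^\infty$. The inclusion
$\tau:\sA^\prp\to\sA$ has a pro-left adjoint, which sends $M$ to the system
$(X,D+n\Sigma)_{n\ge1}$ for any compactification; see
\cite[\S 1.8, \S 2.4]{KMSY1} and \cite[\S 1.1]{Sai}. (The quasi-projective case
follows from the other one by restriction.) So the left adjoint $\tau_!$ of the
restriction of modules is exact, commutes with $\Z_\tr$, and is given by
\begin{equation}\label{eq-tau}
\tau_!C(M)=\colim_nC(X,D+n\Sigma).
\end{equation}
In particular $\tau_!C(M)=C(M)$ for proper $M$.

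\subsection{Sheaves}\label{ss-sheaves}
Let $M\in\sA$, let $Z\subset\ol M$ be closed, and let $f:X'\to\ol M$ be
\'etale, separated and of finite type, with $f^{-1}(Z)\iso Z$. (This does not
depend on the scheme structure of $Z$.) We call
\begin{equation}\label{eq-nis}
M_{X'}-f^{-1}(Z)\to(M-Z)\oplus M_{X'}\to M
\end{equation}
a \emph{Nisnevich complex}, and the \emph{complex of an open cover} if $f$ is
an open immersion.

A complex $K$ of $\sA$-modules is \emph{locally acyclic} if every class in
every $H^iK(M)$ vanishes on a Nisnevich cover of an admissible blow-up of
$\ol M$. We use the following facts.
\begin{itemize}
\item A complex $C$ in $\MPST$ has acyclic sheafification in $\MNST$ if and
only if $\tau_!C$ is locally acyclic \cite[Th.~2]{KMSY1}, \cite[Th.~2]{KMSY2}.
It then vanishes in $\MDM^\eff$, which is a quotient of $D(\MNST)$.
\item If $Q$ is a Nisnevich complex or belongs to $\MV$, the complex of
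$\ulMCor$-modules $\Z_\tr(Q)$ is locally acyclic \cite[\S 4.5]{KMSY1},
\cite[Th.~1]{Miy}.
\end{itemize}

\begin{prop}\label{p-BG}
Let $F,K$ be complexes of $\sA$-modules. If $F$ kills the Nisnevich complexes
and $K$ is locally acyclic, then $\Hom(K,F)=0$ in the derived category.
\end{prop}

For $\sA=\ulMCor$, this is the Brown-Gersten property of \cite[\S 4]{KMSY3}.
Appendix \ref{a-BG} contains a proof which covers both cases.

\section{Reduction to a descent statement}\label{s-red}

\begin{defn}\label{d-good}
A complex $F$ of $\sA$-modules is \emph{good} if
\begin{enumerate}
\item[(i)] it kills $M\otimes\bcube\to M$ for all $M\in\sA$;
\item[(ii)] it kills the complexes of open covers;
\item[(iii)] $\colim_nF(M\langle I^n\rangle)\to F(M-Z(I))$ is a
quasi-isomorphism for all $M$ and $I$.
\end{enumerate}
\end{defn}

Condition (iii) is a form of the ``M-reciprocity'' of \cite{Sai}.

\begin{thm}\label{t-descent}
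A good complex kills all Nisnevich complexes.
\end{thm}

\begin{lemma}\label{l-good}
Let $C$ be a complex of $\sA^\prp$-modules which kills the $\bcube$-invariance
complexes and the Zariski complexes of $\sA^\prp$. Then $\tau_!C$ is good.
\end{lemma}

\begin{proof}
Let $(X,D,\Sigma)$ be a compactification of $M$. Then
$(X\times\P^1,D\times\P^1+X\times\infty,\Sigma\times\P^1)$ compactifies
$M\otimes\bcube$, so (i) follows from \eqref{eq-tau}.

For (iii), extend $I$ to a coherent ideal on $X$ and let $X_1$ be its blow-up,
with exceptional divisor $E$. Then $(X_1,D+nE,\Sigma)$ compactifies
$M\langle I^n\rangle$, and $(X_1,D,\Sigma+E)$ compactifies $M-Z(I)$. So both
sides of (iii) equal $\colim_{m,n}C(X_1,D+nE+m\Sigma)$.

For (ii), let the two open sets be the complements of $Z(I)$ and $Z(J)$, with
$I+J=\sO_{\ol M}$. Extend $I$ and $J$ to $X$. After blowing up their sum, which
does not change $\ol M$, we may assume this sum to be invertible. Dividing by
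it, we get extensions with $I+J=\sO_X$. Apply $C$ to the Zariski complex of
$(X,D+n\Sigma)$, $I^n$, $J^n$. The result is acyclic, and by \eqref{eq-tau} its
colimit over $n$ is the value of $\tau_!C$ on the complex of our cover.
\end{proof}

\begin{lemma}\label{l-zar}
If $Q\in\Zar$, the complex of $\ulMCor$-modules $\Z_\tr(Q)$ is locally acyclic.
\end{lemma}

\begin{proof}
The first map of $\Z_\tr(Q)$ is injective. Since $Z(I)\cap Z(J)=\emptyset$, the
modulus of $M\langle IJ\rangle$ is locally the pull-back of that of
$M\langle I\rangle$ or that of $M\langle J\rangle$. So an elementary
correspondence which is admissible for these two targets is admissible for
$M\langle IJ\rangle$. This is exactness in the middle. The last map is locally
surjective, because $\Z_\tr(M-Z(I))\oplus\Z_\tr(M-Z(J))\to\Z_\tr(M)$ factors
through it.
\end{proof}

\begin{prop}
Theorem \ref{t-descent} implies Theorem \ref{th-zar}.
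\end{prop}

\begin{proof}
By Lemma \ref{l-zar} and \eqref{eq-KM},
\[\langle\Z_\tr(\CI)+\Z_\tr(\Zar)\rangle^\loc\subset
\langle\Z_\tr(\CI)+\Z_\tr(\MV)\rangle^\loc.\]
Both sides are generated by compact objects, so they are determined by their
right orthogonals \cite{Nee}. Let $C$ kill $\CI$ and $\Zar$. By Lemma
\ref{l-good} and Theorem \ref{t-descent}, $\tau_!C$ kills the Nisnevich
complexes. By Proposition \ref{p-BG} it kills $\MV$, hence so does $C$. The
inclusion is therefore an equality. Intersecting with $K^b(\MCor)$, we get
$\langle\CI+\Zar\rangle=\langle\CI+\MV\rangle$ by \cite[\S 2]{Nee}. We conclude
with \eqref{eq-KM}.
\end{proof}

\begin{rk}
Let $G$ be an $\A^1$-invariant complex of presheaves with transfers which has
the Mayer-Vietoris property for open covers. Then $M\mapsto G(M^\circ)$ is
good. So Theorem \ref{t-descent} contains the results of Voevodsky and
Druzhinin-Sosnilo quoted in the introduction. On the other hand, our proof uses
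(iii) in an essential way, and we do not know whether open covers suffice for
the larger category $\ulMDM^\eff$ built from non-proper pairs.
\end{rk}

\section{Further reductions}\label{s-further}

From here to the end of \S\ref{s-local}, we fix a good complex $F$. All our
constructions preserve quasi-projectivity, so the choice of $\sA$ plays no
r\^ole.

\subsection{Supports}
For a morphism $N\to M$, let $H(M,N)$ be the graded cohomology group of the
homotopy fibre of $F(M)\to F(N)$. It is a contravariant additive functor of the
arrow $N\to M$. Put $H_Z(M)=H(M,M-Z)$. By Definition \ref{d-good} (ii), this
group is additive with respect to disjoint unions of supports, and it does not
change when $\ol M$ is replaced by an open neighbourhood of $Z$. We call this
\emph{Zariski excision}. By (iii),
\[H_{Z(I)}(M)=\colim_nH(M,M\langle I^n\rangle).\]
A class has \emph{level $n$} (with respect to $I$) if it comes from the $n$-th
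term. Theorem \ref{t-descent} says that, in the situation of \eqref{eq-nis},
\begin{equation}\label{eq-exc}
f^*:H_Z(M)\to H_{f^{-1}(Z)}(M_{X'})
\end{equation}
is bijective.

\subsection{Triples}
Call a $k$-algebra \emph{essentially smooth} if it is a localization of a
smooth $k$-algebra. A \emph{triple} $(R,\pi,I)$ consists of a $k$-algebra $R$,
a non-zero-divisor $\pi$ such that $R[1/\pi]$ is essentially smooth, and a
finitely generated ideal $I$. Fix generators of $I$. A \emph{model} is a
finitely generated subalgebra $R_1\subset R$, containing $\pi$ and these
generators, such that $R_1[1/\pi]$ is smooth and has $R[1/\pi]$ as a
localization. The generators span an ideal $I_1\subset R_1$.

The ring $R$ is the filtered union of its models. Indeed, a finite subset of
$R$ lies in a smooth subalgebra of $R[1/\pi]$ which contains $\pi^{\pm1}$ and
has $R[1/\pi]$ as a localization; generators of this subalgebra can be moved
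into $R$ by a power of $\pi$. Put
\[H_I(R)=\colim_{R_1}H_{Z(I_1)}(\Spec R_1,\operatorname{div}\pi).\]
Any other presentation of $R$ as a filtered colimit of finitely generated
$k$-algebras on which $\pi$ defines a modulus pair gives the same group,
because the two inductive systems are isomorphic as ind-objects. The group
depends only on $R$, $\pi R$ and $I$. A homomorphism $\phi:R\to R'$ with
$\phi(\pi)R'=\pi'R'$ and $\phi(I)R'=I'$ induces a map
$\phi_*:H_I(R)\to H_{I'}(R')$; we also write $H_I(R')$ for its target. By
Zariski excision,
\begin{equation}\label{eq-loc}
H_I(R)\iso H_I(S^{-1}R)\quad\text{if $S$ consists of units modulo $I$.}
\end{equation}

\begin{defn}\label{d-local}
Let $A$ be a local ring of a smooth $k$-scheme, with maximal ideal $\fm$ and
residue field $\kappa$. Let $V$ be a valuation ring of $\kappa$ containing $k$,
and let $\sO\subset A$ be its inverse image. We call $(\sO,\pi,I)$ a
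\emph{local triple} in each of the following cases.
\begin{description}
\item[Interior case] $V=\kappa$, $\pi=1$ and $I=\fm$.
\item[Boundary case] $V\ne\kappa$, $\pi\in\sO-\fm$ satisfies $V[1/\pi]=\kappa$,
and $I$ is a finitely generated proper ideal containing a power of $\pi$.
\end{description}
A \emph{neighbourhood} of $\sO$ is a local ring $\sO'$ of an \'etale
$\sO$-algebra such that $\sO/I\iso\sO'/I\sO'$.
\end{defn}

In both cases $\sO$ is local and
\begin{equation}\label{eq-m}
A=\sO[1/\pi],\qquad\pi\fm=\fm\subset I.
\end{equation}
In the boundary case, $I$ is generated by any lift of a generator of the ideal
$I/\fm$ of $V$.

A neighbourhood is again a local triple, with $\fm'=\fm\sO'$. Indeed,
$V'=\sO'/\fm'$ is a local ring of an \'etale $V$-algebra, hence a valuation
ring, and $\kappa'=V'[1/\pi]$ is a finite separable extension of $\kappa$.
Since $\pi\fm'=\fm'$, the set $\fm'$ is an ideal of $A'=\sO'[1/\pi]$, with
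quotient $\kappa'$. As $1+\fm'$ consists of units, $A'$ is local. It is a local
ring of an \'etale $A$-algebra.

\begin{thm}\label{t-local}
For any neighbourhood $\sO'$ of a local triple $(\sO,\pi,I)$, the map
$H_I(\sO)\to H_I(\sO')$ is bijective.
\end{thm}

\begin{prop}
Theorem \ref{t-local} implies Theorem \ref{t-descent}.
\end{prop}

\begin{proof}
Write $M=(X,D)$. For $Z_1\subset Z$ closed there is a long exact sequence
\begin{equation}\label{eq-les}
\dots\to H_{Z_1}(M)\to H_Z(M)\to H_{Z-Z_1}(M-Z_1)\to\cdots,
\end{equation}
compatible with $f^*$. Take $Z_1=Z\cap|D|$. By Zariski excision, it suffices to
prove that \eqref{eq-exc} is bijective when $D=\emptyset$ and when
$Z\subset|D|$.

Suppose that $D=\emptyset$. We argue by induction on $\dim Z$, and pass to the
colimit in \eqref{eq-les} over the nowhere dense closed subsets $Z_1$ of $Z$.
The third term becomes $\bigoplus_\eta H_{\fm_\eta}(\sO_{X,\eta})$, where
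$\eta$ runs through the generic points of $Z$. We conclude by the interior case
of Theorem \ref{t-local} and the five lemma.

Suppose that $Z\subset|D|$. Let $X_\alpha$ run through the admissible blow-ups
of $X$. For $U$ open in some $X_\alpha$, let $G(U)$ be the value of $F$ on the
pull-back of \eqref{eq-nis} to $U$. By Corollary \ref{c-RZ}, it suffices to
show that the stalk of $G$ at any $\xi=(x_\alpha)\in\varprojlim X_\alpha$ is
acyclic. This is clear unless the image $x\in X$ of $\xi$ lies in $Z$. In that
case put $\sO=\colim\sO_{X_\alpha,x_\alpha}$, let $\pi$ be an equation of $D$
at $x$, and let $I\subset\sO$ be generated by the ideal of $Z$.

We check that $(\sO,\pi,I)$ is a local triple (compare \cite{Tem}). A finitely
generated ideal of $\sO$ which contains a power of $\pi$ comes from the centre
of an admissible blow-up of some $X_\alpha$, hence is principal. Put
$\fm=\bigcap_n\pi^n\sO$. Then $\pi\fm=\fm$. If $u\notin\fm$, the ideals
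$(u,\pi^n)$ show that $u$ divides a power of $\pi$. So $A=\sO[1/\pi]$ is local
with maximal ideal $\fm$. It is a filtered colimit of rings of affine open
subsets of $M^\circ$, hence a local ring of $M^\circ$. If $u,v\notin\fm$, then
$(u,v)$ is principal, so $\sO/\fm$ is a valuation ring.

Let $\sO'$ be the local ring of $X'\times_X\Spec\sO$ at its unique point above
the closed point. It is a neighbourhood of $\sO$. By Zariski excision and
\eqref{eq-loc}, the stalk of $G$ is acyclic if and only if
$H_I(\sO)\to H_I(\sO')$ is bijective. This is the boundary case of Theorem
\ref{t-local}.
\end{proof}

\section{Homotopies with supports}\label{s-homotopy}

Let $M=(X,D)$ with $X=\Spec R$, let $I\subset R$ be an ideal, $Z=Z(I)$, and fix
$n\ge1$. Let $\lambda$ be the coordinate of $\A^1\subset\P^1$ and $\sJ$ the
ideal of $X\times\infty$ in $X\times\P^1$. Put
\[\ol W=\Bl_{I^n+\sJ}(X\times\P^1).\]
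This is an admissible blow-up for $M\otimes\bcube$. We regard $\ol W$ and its
open subsets as modulus pairs, by pulling back the modulus of $M\otimes\bcube$.

The ideal $\sK=I^n\sO_{\ol W}+\sJ\sO_{\ol W}$ is invertible, so at each point
it is equal to one of its two summands. Let $W$ be the open set where
$\sK=\sJ\sO_{\ol W}$, and let $\tilde Z$ be the closed set where
$\sK\ne I^n\sO_{\ol W}$. Then $\tilde Z\subset W$, and $\tilde Z$ is closed in
$\ol W$. Moreover $W$ contains $X\times\A^1$, whence sections
$i_0,i_1:M\to W$ at $\lambda=0,1$.

On the part of $W$ where $\lambda\ne0$ we have $\sK=(\lambda^{-1})$. So the
functions $\lambda a$, $a\in I^n$, are regular on $W$, and there is a morphism
\[W\to\Spec R[\lambda I^n]\]
to the spectrum of the Rees algebra. The set $\tilde Z$ is the zero locus in
$W$ of $I$ and $\lambda I^n$: it is cut out by $I$ where $\lambda\neq\infty$,
and by $\lambda I^n$ where $\lambda\ne0$. We give it the scheme structure
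defined by $I$ and $\lambda I^n$. Then $i_\epsilon^{-1}(\tilde Z)=Z$ for
$\epsilon=0,1$.

\begin{prop}\label{p-homotopy}
Let $U\subset W$ be an open set containing $\tilde Z$ and $X\times\{0,1\}$.

a) The maps $i_0^*,i_1^*:H_{\tilde Z}(U)\to H_Z(M)$ are equal.

b) Let $M_0=(X_0,D_0)\in\sA$, and let $b\in H_{Z(I_0)}(M_0)$ have level $n$
with respect to an ideal $I_0$. Let $h:U\to X_0$ be a morphism such that
$h^*D_0$ is the pull-back of $D$ and $I_0\sO_U=I\sO_U$. Then there exists
$c\in H_{\tilde Z}(U)$ with $i_\epsilon^*c=(hi_\epsilon)^*b$ for
$\epsilon=0,1$.
\end{prop}

\begin{proof}
a) The open set $(X-Z)\times\P^1$ of $\ol W$ does not meet $\tilde Z$. Hence
both maps factor through
\[H_{\tilde Z}(U)\simeq H_{\tilde Z}(\ol W)\to H(\ol W,(M-Z)\otimes\bcube)
\simeq H_{Z\times\P^1}(M\otimes\bcube).\]
On the last group, $i_0^*$ and $i_1^*$ are both inverse to the pull-back by the
projection, by Definition \ref{d-good} (i).

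b) On $U-\tilde Z$, the ideal generated by $I_0^n$ is $\sK$. It is invertible
and contains the ideal of the pull-back of $X\times\infty$. By \eqref{eq-lift},
$h$ defines a morphism $U-\tilde Z\to M_0\langle I_0^n\rangle$. So we have a
map $h^*:H(M_0,M_0\langle I_0^n\rangle)\to H_{\tilde Z}(U)$. Take for $c$ the
image of a lift of $b$.
\end{proof}

\section{Excision for finite covers}\label{s-finite}

\subsection{Pointed covers}

\begin{defn}
Let $M\in\sA$ and let $Z\subset\ol M$ be a closed subscheme. A \emph{pointed
cover} of $(M,Z)$ is a finite locally free morphism $q:Y\to\ol M$ with
$q^{-1}(M^\circ)$ smooth, together with a decomposition of schemes
$q^{-1}(Z)=Z'\sqcup Z''$ such that $Z'\iso Z$.
\end{defn}

Such a $q$ is flat and unramified, hence \'etale, at the points of $Z'$. Let
$Y'$ be the \'etale locus of $q$ minus $Z''$. We have maps
\[q^\#:H_Z(M)\to H_{Z'}(M_{Y'})\simeq H_{Z'}(M_Y),\qquad
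q_*:H_{Z'}(M_Y)\to H_Z(M),\]
the second being induced by ${}^tq$, which sends $M-Z$ to $M_Y-Z'$. Put
$e_q=q_*q^\#$.

\begin{lemma}\label{l-cover}
a) We have $q^\#q_*=1$.

b) If $q$ has a section $\sigma$ with $\sigma(Z)=Z'$, then $e_q=1$.

c) Let $q_1:Y_1\to\ol M_1$ be a pointed cover of $(M_1,Z_1)$. Let
$u:\ol M_1\to\ol M$ and $v:Y_1\to Y$ satisfy $qv=uq_1$,
$u^*M^\infty=M_1^\infty$, $u^{-1}(Z)=Z_1$, $v^{-1}(Z')=Z_1'$ and
$v\circ{}^tq_1={}^tq\circ u$. Then $u^*e_q=e_{q_1}u^*$. The hypothesis on
transposes holds if $q_1$ is the base change of $q$.
\end{lemma}

\begin{proof}
a) The composite ${}^tq\circ q|_{Y'}:M_{Y'}\to M_Y$ is given by
$Y'\times_{\ol M}Y$. This scheme is the disjoint union of the graph of the
inclusion $j:Y'\to Y$ and of a scheme $\Gamma$ finite over $Y'$. Since
$Y'\times_{\ol M}Z'=Z'\times_ZZ'$ lies in the graph, the image of $\Gamma$ in
$Y$ avoids $Z'$. So $\Gamma$ defines a morphism $M_{Y'}\to M_Y-Z'$, and induces
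the zero map $H_{Z'}(M_Y)\to H_{Z'}(M_{Y'})$. Thus the composite induces $j^*$,
as claimed.

b) We have $\sigma^*q^\#=1$, so $q^\#$ is injective. By a), $q^\#e_q=q^\#$.

c) We have $v^*q^\#=q_1^\#u^*$, as one sees on $Y_1'\cap v^{-1}(Y')$. The
hypothesis on transposes gives $u^*q_*=q_{1*}v^*$.
\end{proof}

\subsection{Removing the constant term}

\begin{thm}\label{t-finite}
Let $M=(X,D)$ with $X=\Spec R$, and let $q:Y=\Spec B\to X$ be a pointed cover
of $(M,Z(I))$, with $B$ free over $R$. Then $q^\#$ is bijective.
\end{thm}

\begin{proof}
Adding copies of $X$ to $Y$ does not change $q^\#$, so we may assume that the
rank $m$ of $B$ is at least $3$. Put $Z=Z(I)$ and let $b\in H_Z(M)$, of level
$n$ say. By Lemma \ref{l-cover} a), it suffices to show that $e_qb=b$.

\emph{Step 1: a polynomial.} The decomposition of $q^{-1}(Z)$ lifts to a
decomposition $B/I^nB=R/I^n\times B''$. Choose $y\in B$ with image $(0,1)$, and
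let $P\in R[T]$ be its characteristic polynomial. Then
\[P\equiv T(T-1)^{m-1}\pmod{I^n}.\]
So $a=P(0)$ belongs to $I^n$, and $P'(0)$ is invertible along $Z$. By Zariski
excision and Lemma \ref{l-cover} c), we may assume that $P'(0)\in R^\times$.

\emph{Step 2: a family.} The scheme $P=0$ need not have smooth interior. To
remedy this we add a variable $\mu$. Let $N=(X\times\A^1,D\times\A^1)$, with
coordinate $\mu$ on $\A^1$, and let $b_N\in H_{Z\times\A^1}(N)$ be the
pull-back of $b$. It has level $n$. The construction of \S\ref{s-homotopy} for
$N$ yields $W\times\A^1$ and $\tilde Z\times\A^1$, where $W,\tilde Z$ are
attached to $M$. The monic polynomial
\[\tilde P(T)=P(T)+\mu T^2+(\lambda-1)a\]
has regular coefficients on $W\times\A^1$. Let $p:\sY\to W\times\A^1$ be the
finite free morphism which it defines. The functions
\[\partial\tilde P/\partial\mu=T^2,\qquad
\partial\tilde P/\partial T=P'(T)+2\mu T\]
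have no common zero, so $\sY$ is smooth over $W$. On $\tilde Z\times\A^1$, the
constant term $\lambda a$ of $\tilde P$ vanishes and $\tilde P'(0)$ is a unit.
Therefore $p$ is a pointed cover of $(W\times\A^1,\tilde Z\times\A^1)$, the
distinguished component being $T=0$. Its base changes
$p_\epsilon:\sY_\epsilon\to X\times\A^1$ by $i_\epsilon$ are pointed covers of
$(N,Z\times\A^1)$, since $\sY_\epsilon$ is smooth over $X$.

By Proposition \ref{p-homotopy} b), applied to the projection to $N$, there is
a class $c$ with $i_0^*c=i_1^*c=b_N$. Proposition \ref{p-homotopy} a) and Lemma
\ref{l-cover} c) give
\[e_{p_1}b_N=i_1^*e_pc=i_0^*e_pc=e_{p_0}b_N.\]
But $p_0$ has the section $T=0$. So $e_{p_1}b_N=b_N$ by Lemma \ref{l-cover} b).

\emph{Step 3: restriction to $\mu=0$.} Let $u:X\to X\times\A^1$ be the zero
section, and define $v:Y\to\sY_1$ by $\mu=0$, $T=y$. The inverse image under
$v$ of the distinguished component is cut out by $I$ and $y$, so it is $Z'$.
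The correspondence ${}^tp_1\circ u$ is the cycle of the scheme $P=0$. It is
equal to $v\circ{}^tq$. Indeed, this can be checked over a generic point
$\Spec K$ of $X$, where $P$ is the product of the irreducible polynomials
attached to the Jordan-H\"older factors of the $K[T]$-module $B\otimes_RK$. So
Lemma \ref{l-cover} c) applies, and
\[e_qb=e_qu^*b_N=u^*e_{p_1}b_N=u^*b_N=b.\qedhere\]
\end{proof}

\begin{cor}\label{c-finite}
Let $(\sO,\pi,I)$ be a local triple and $B$ a finite free $\sO$-algebra such
that $B[1/\pi]$ is essentially smooth. Suppose that $B/IB=\sO/I\times B''$, and
let $\fn$ be the maximal ideal of $B$ given by the first factor. Then
$H_I(\sO)\iso H_I(B_\fn)$.
\end{cor}

\begin{proof}
Let $g\in B$ lift $(1,0)$. For a large enough model $R$ of $\sO$, the algebra
$B$ descends to a finite free $R$-algebra $B_R$, together with $g$ and the
decomposition modulo $I$. The non-smooth locus of $B_R[1/\pi]$ has a closed
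image in $\Spec R[1/\pi]$, which misses the localization $\Spec A$. After
enlarging $R$, it is therefore empty. Theorem \ref{t-finite} now gives
$H_I(R)\iso H_I(B_R[1/g])$. Pass to the colimit and use \eqref{eq-loc}.
\end{proof}

\section{Excision for local triples}\label{s-local}

In this section we prove Theorem \ref{t-local}. The notation is that of
Definition \ref{d-local}.

\subsection{Charts}

\begin{defn}
A \emph{chart} of $A$ is a local $k$-homomorphism $\phi:A_0\to A$, where $A_0$
is a local ring of $k[t_1,\dots,t_d]$, which is essentially \'etale and induces
an isomorphism of residue fields. It is \emph{finite} if $A$ is a local ring of
a finite free $A_0$-algebra which is essentially smooth over $k$.
\end{defn}

A chart determines a local triple $(\sO_0,\pi_0,I_0)$ in $A_0$: put
$\sO_0=\phi^{-1}(\sO)$ and $I_0=\phi^{-1}(I)$, and choose $\pi_0$ with
$\phi(\pi_0)\equiv\pi\pmod\fm$. This triple depends only on $\phi$ modulo
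$\fm$. We have $\phi(\pi_0)\sO=\pi\sO$ and $\phi(I_0)\sO=I$, whence a map
$\phi_*:H_{I_0}(\sO_0)\to H_I(\sO)$.

If $\ell\ge2$ and the $\phi(t_i)$ are modified by elements of $\fm^\ell$, their
differentials in $\Omega_{A/k}\otimes\kappa$ do not change. So one obtains
another chart $A_0\to A$, congruent to $\phi$ modulo $\fm^\ell$.

\begin{prop}\label{p-chart}
If $\phi$ is a finite chart, then $\phi_*$ is bijective.
\end{prop}

\begin{proof}
Let $A$ be a local ring of the finite free, essentially smooth $A_0$-algebra
$B$. Then $B/\fm_0B=\kappa\times L$ for a finite $\kappa$-algebra $L$. Choose a
finite free $V$-subalgebra $L^+\subset L$ with $L^+[1/\pi]=L$. (If $L\ne0$,
take a basis $1,e_2,\dots,e_r$ and multiply the $e_i$ by a large power of
$\pi$.) Let $B^+\subset B$ be the inverse image of $V\times L^+$. A lift of a
$V$-basis of $V\times L^+$ is an $A_0$-basis of $B$, hence an $\sO_0$-basis of
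$B^+$. In particular $B^+[1/\pi_0]=B$.

Let $S\subset B^+$ be the inverse image of $(1,0)$. Then $S^{-1}B=A$, so
$S^{-1}B^+=A\times_\kappa V=\sO$. Thus Corollary \ref{c-finite} applies to the
$\sO_0$-algebra $B^+$ and gives the claim.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{p-rigid}
Let $(\sO_0,\pi_0,I_0)$ be a local triple in a local ring $A_0$ of
$k[t_1,\dots,t_d]$, and let $b\in H_{I_0}(\sO_0)$. There is an integer
$\ell\ge2$ with the following property. If $(\sO,\pi,I)$ is any local triple
and $\phi,\psi:A_0\to A$ are charts which induce $(\sO_0,\pi_0,I_0)$ and are
congruent modulo $\fm^\ell$, then $\phi_*b=\psi_*b$.
\end{prop}

\begin{proof}
The class $b$ comes from a class of some level $n$ on a model $R_0$ of $\sO_0$.
We take $\ell=n+1$.

Let $\sR=\sO[\lambda I^n]$ be the Rees algebra, $\sR_+$ its ideal of elements
without constant term, and $\sR'=(1+\sR_+)^{-1}\sR$. Then $\sR_+\sR'$ lies in
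the Jacobson radical of $\sR'$. Put $J=\fm\sR_+\sR'$. By \eqref{eq-m}, $J$ is
an ideal of $\sR'[1/\pi]$ as well as of $\sR'$, and it contains
$\lambda\fm^{n+1}$. Define $h:k[t_1,\dots,t_d]\to\sR'[1/\pi]$ by
\[h(t_i)=\phi(t_i)+\lambda\,(\psi(t_i)-\phi(t_i)).\]
Then $h\equiv\phi\pmod J$. Since $1+J$ consists of units, $h$ extends to $A_0$,
with the same congruence. Consequently
\[h(\sO_0)\subset\sO+J\subset\sR',\qquad h(\pi_0)\sR'=\pi\sR',\qquad
h(I_0)\sR'=I\sR'.\]
The second formula holds because $h(\pi_0)\in\phi(\pi_0)(1+J)$. The third
follows from Nakayama's lemma, because $J\subset I\sR_+\sR'$. The evaluations
at $\lambda=0$ and $\lambda=1$ extend to homomorphisms $\sR'\to\sO$, and they
send $h$ to $\phi$ and $\psi$.

The ring $\sR'$ is the filtered union of the rings $R[\lambda I_R^n][1/g]$,
where $(R,I_R)$ is a model of $\sO$ and $g\in R[\lambda I_R^n]$ satisfies
$g(0)=1$ and $g(1)\in R^\times$. Choose $R$ and $g$ such that this ring
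contains $h(R_0)$ and the two equalities of ideals already hold in it. Form $W$
and $\tilde Z$ for $(R,I_R,n)$, and let $U\subset W$ be the open set $g\ne0$.
It contains $\tilde Z$, on which $g=1$, and it contains the two sections.
Proposition \ref{p-homotopy} applies to $h:U\to\Spec R_0$, and shows that
$(hi_0)^*b=(hi_1)^*b$. These classes map to $\phi_*b$ and $\psi_*b$.
\end{proof}

\subsection{End of proof of Theorem \ref{t-local}}
Let $f:\sO\to\sO'$ be a neighbourhood.

\begin{lemma}\label{l-sameV}
If $V\iso V'$, then $f_*$ is bijective.
\end{lemma}

\begin{proof}
Here $A\to A'$ is essentially \'etale with trivial residue extension, so
$A/\fm^\ell\iso A'/\fm'^\ell$ for all $\ell$. If $\dim A=0$ there is nothing to
prove. Otherwise $A$ and $A'$ have finite charts, by Lemmas \ref{l-exist} and
\ref{l-approx}.

Let $a'\in H_I(\sO')$. Choose a finite chart $\psi$ of $A'$ and write
$a'=\psi_*b$, using Proposition \ref{p-chart}. Let $\ell$ be attached to $b$ by
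Proposition \ref{p-rigid}. Approximating the $\psi(t_i)$ by elements of $A$, we
find a chart $\phi$ of $A$ with $f\phi\equiv\psi\pmod{\fm'^\ell}$. Then
$a'=f_*\phi_*b$. So $f_*$ is surjective.

Let $a\in H_I(\sO)$ with $f_*a=0$. Choose a finite chart $\phi$ of $A$, write
$a=\phi_*b$, and let $\ell$ be attached to $b$. By Lemma \ref{l-approx}, there
is a finite chart $\psi$ of $A'$ with $\psi\equiv f\phi\pmod{\fm'^\ell}$. Then
$\psi_*b=f_*a=0$. By Proposition \ref{p-chart}, $b=0$, so $a=0$.
\end{proof}

This settles the interior case. In the boundary case, the local structure of
\'etale algebras shows that $V'$ is a localization of $V[\theta]$, for some
$\theta\in V'$ integral over $V$. Since $V$ is normal, the minimal polynomial
of $\theta$ over $\kappa$ has coefficients in $V$; it is separable. Lift it to
a monic $P\in\sO[T]$ and put $B=\sO[T]/(P)$. Then $B/\fm B=V[\theta]$, and
$B[1/\pi]$ is finite \'etale over $A$. The surjection
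\[B/IB=V[\theta]/IV[\theta]\to V'/IV'=\sO/I\]
is flat and finitely presented, so it is the projection onto a direct factor.
Let $\sO_1=B_\fn$ be the corresponding local ring. It is a neighbourhood of
$\sO$ with $\sO_1/\fm\sO_1=V'$, and $H_I(\sO)\iso H_I(\sO_1)$ by Corollary
\ref{c-finite}.

Let $\sO_2$ be the localization of $\sO_1\otimes_\sO\sO'$ at its unique maximal
ideal containing $I$. It is a neighbourhood of both $\sO_1$ and $\sO'$. Its
valuation ring is the diagonal factor $V'$ of $V'\otimes_VV'$. By Lemma
\ref{l-sameV}, the right and bottom maps of the square
\[\begin{CD}
H_I(\sO)@>>>H_I(\sO')\\
@V\wr VV @VVV\\
H_I(\sO_1)@>>>H_I(\sO_2)
\end{CD}\]
are bijective. Hence so is the top one. This proves Theorem \ref{t-local}, and
with it Theorems \ref{t-descent} and \ref{th-zar}.

\section{Projective generators}\label{s-pencil}

\subsection{From pencils to open covers}
The next statement does not use $\bcube$-invariance.

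\begin{prop}\label{p-pencil}
A complex $C$ of $\MCor^\pj$-modules which kills $\Pen^\pj$ kills the Zariski
complexes of all projective pairs.
\end{prop}

\begin{proof}
Put $F=\tau_!C$. For $N\in\ulMCor^\qp$ and any morphism $\phi:\ol N\to\P^1$,
call the cover of $\ol N$ by $\phi^{-1}(\P^1-0)$ and $\phi^{-1}(\P^1-\infty)$ a
\emph{pencil cover}. Then $F$ kills the complex of this cover. Indeed, $N$ is
the direct sum of its irreducible components, so we may assume $\ol N$
integral. The case where $\phi$ is identically $0$ or $\infty$ is trivial.
Otherwise, choose a compactification $(X,D,\Sigma)$ to which $\phi$ extends,
and take the colimit over $n$ of the values of $C$ on the pencil complexes of
$(X,D+n\Sigma)$ and the $n$-th power $\phi^n$.

Fix a projective pair $M$ and ideals with $I+J=\sO_{\ol M}$. Consider the flat
quasi-projective $\ol M$-schemes $U$ such that $M_U$ is a modulus pair. Let
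$G(U)$ be the value of $F$ on
\[M_U\langle IJ\rangle\to M_U\langle I\rangle\oplus M_U\langle J\rangle\to M_U.\]
By the above, $G$ has the Mayer-Vietoris property for pencil covers of $U$.
Blow-ups commute with flat base change, so transposes act on $G$. Hence, if
$U'\to U$ is finite locally free of degree $m$ and $G(U')$ is acyclic, the
cohomology of $G(U)$ is killed by $m$.

We show by induction on $r$ that $G(U)$ is acyclic if there is an affine
morphism $\theta:U\to\P^r$. The case $U=\ol M$ is the proposition.

If $r=0$, then $U$ is affine and $1=u+v$, with $u,v$ global sections of
$I\sO_U,J\sO_U$. The morphism $(u:v)$ defines a pencil cover. On each of its
members, and on their intersection, $I$ or $J$ is the unit ideal, so $G$ is
acyclic there. Hence $G(U)$ is acyclic.

Let $r\ge1$. The complex $G(U)$ is a retract of $G(U\times GL_{r+1})$, and the
morphism $(x,g)\mapsto g\theta(x)$ is affine, and smooth on the interior. So we
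may assume that $\theta$ is smooth on the interior. For $m\ge r$, choose
linearly independent binary forms $f_0,\dots,f_r$ of degree $m$ without common
zero, and put
\[\Gamma=\Big\{\sum x_if_i=0\Big\}\subset\P^r\times\P^1.\]
Then $\Gamma\to\P^r$ is finite locally free of degree $m$, and $\Gamma\to\P^1$
is the projective bundle of a vector bundle of rank $r$. So
$U'=U\times_{\P^r}\Gamma$ has smooth interior. The vector bundle is trivial on
$\P^1-0$ and on $\P^1-\infty$. Therefore the members of the pencil cover given
by $U'\to\P^1$, and their intersection, are affine over $\P^{r-1}$. By
induction $G(U')$ is acyclic, so the cohomology of $G(U)$ is killed by $m$. It
remains to take $m=r$ and $m=r+1$.
\end{proof}

\subsection{Proof of Theorem \ref{th-pencil}}
Call an object of $D(\MPST)$ \emph{local} if it kills $\CI$ and $\Zar$, and an
object of $D(\MPST^\pj)$ \emph{local} if it kills $\CI^\pj$ and $\Pen^\pj$. The
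restriction $\rho:D(\MPST)\to D(\MPST^\pj)$ preserves local objects. Its left
adjoint commutes with $\Z_\tr$, and induces the second functor of Theorem
\ref{th-pencil}. By Theorem \ref{th-zar}, the right adjoint of that functor is
identified with $\rho$ on local objects. We show that the latter is an
equivalence. The first equivalence of the theorem then follows by taking
compact objects \cite{Nee}.

By \eqref{eq-tau}, the restriction of $\tau_!C$ to quasi-projective pairs is
$\tau_!\rho C$. If $C$ is local and $\rho C=0$, then $\tau_!C$ is acyclic on
such pairs, hence on all pairs by Lemma \ref{l-good} and an induction on the
size of a quasi-projective open cover. So $\rho$ is conservative on local
objects.

The functor $\rho$ has a right adjoint $R\rho_*$, with $\rho R\rho_*\simeq1$.
It remains to see that $R\rho_*C'$ is local when $C'$ is. By Proposition
\ref{p-pencil}, Lemma \ref{l-good} and Theorem \ref{t-descent}, the complex of
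$\ulMCor^\qp$-modules $F'=\tau_!C'$ is good and kills the Nisnevich complexes.
For $Q\in K^b(\ulMCor)$ put
\[T^i(Q)=\Hom(\Z_\tr(Q)|_{\ulMCor^\qp},F'[i]).\]
By Proposition \ref{p-BG}, the $T^i$ vanish on the complexes of open covers and
on $\Zar$ (Lemma \ref{l-zar}). They vanish on $M\otimes\bcube\to M$ for
quasi-projective $M$, hence for all $M$ by the same induction as above. Finally
let $Q\in K^b(\MCor)$. Then $\Z_\tr(Q)|_{\ulMCor^\qp}=\tau_!\rho\Z_\tr(Q)$, so
\[T^i(Q)=\Hom(\rho\Z_\tr(Q),C'[i])=\Hom(\Z_\tr(Q),R\rho_*C'[i]).\]
Hence $R\rho_*C'$ kills $\CI$ and $\Zar$.\qed

\section{Two counterexamples}\label{s-counter}

In the proof of \eqref{eq-KM}, the relations $\CI$ and $\MV$ are dealt with
independently of each other. This is impossible for Theorem \ref{th-zar}.

\begin{prop}
Over any field, $\MV\not\subset\langle\Zar\rangle$ in $K^b(\MCor)$.
\end{prop}

\begin{proof}
By Sylow theory, there is a union $K$ of odd degree extensions of $k(t)$ all of
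whose finite extensions have degree a power of $2$. Let $V\subset K$ be a
valuation ring above $k[t]_{(t)}$.

The group of zero-cycles on $X_K$ is a covariant functor of $X\in\Cor$. In the
image of a closed point with residue field $L$, every rational point has
multiplicity divisible by $[L:K]$. So we may reduce modulo $2$ and discard the
non-rational points, and $X\mapsto\F_2[X(K)]$ is an additive functor on $\Cor$.
By the valuative criterion for finite morphisms, $\F_2[X(V)]$ is a subfunctor.
As $V$ is local, $M\mapsto\F_2[M^\circ(V)]$ sends Zariski complexes to acyclic
complexes.

Now consider the cover of $\P^1$ by $\P^1-0$ and by the \'etale neighbourhood
of $0$ given by $T\mapsto T^2-T$ on a small open neighbourhood of $T=0$. The
corresponding square is the interior of an MV square \cite[Th.~1.5.6]{KM2}. The
point $t\in\P^1(V)$ lifts to neither member of the cover, since $T^2-T-t$ has
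no root in $K$. So the complex of this MV square is not sent to an acyclic
complex.
\end{proof}

\begin{prop}
Let $k$ be perfect, and let $\Pen$ consist of the pencil complexes of all
proper pairs. Then $\Zar\not\subset\langle\CI+\Pen\rangle$ in $K^b(\MCor)$.
\end{prop}

\begin{proof}
Let $X$ be a smooth complete toric threefold without nontrivial nef line
bundles \cite{FP}. This property depends only on the fan. Over any extension of
$k$, every morphism from $X$ to a projective space is constant, whereas
$\Pic X\ne0$. For $Y$ smooth put
\[Q_0(Y)=\Cor(\Delta^\bullet,Y),\qquad Q(Y)=\Cor(X\times\Delta^\bullet,Y).\]
Both complexes are $\A^1$-invariant in $Y$. We use Voevodsky's theorem that
$G(\Delta^\bullet)$ is acyclic if $G$ is a presheaf with transfers with zero
Nisnevich sheafification \cite[Th.~13.12]{MVW}. It implies that $Q_0$ has the
Mayer-Vietoris property for open covers.

It also implies that $Q$ has this property for the pencil cover of any
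$\phi:Y\to\P^1$. For this we must check that, for $S$ a henselian local scheme
of a smooth variety, every elementary correspondence from $X\times S$ to $Y$
lands in one member of the cover. Its image in $X\times S\times\P^1$ is an
integral divisor, finite over $X\times S$, so it is classified by a morphism
$X\times S\to\P^m$. This morphism contracts the closed fibre, so it lands in an
affine open set and factors through $S$. The image is therefore $X\times S'$,
with $S'\subset\P^1_S$ integral and finite over $S$. Being local, $S'$ misses
$0$ or $\infty$.

Thus $M\mapsto Q(M^\circ)$ sends $\CI$ and $\Pen$ to acyclic complexes. Suppose
that it does the same for $\Zar$. By the proof of Lemma \ref{l-good}, the
complex of any open cover of a smooth variety is the interior of a Zariski
complex. So $Q$ has the Mayer-Vietoris property. The map $Q_0(Y)\to Q(Y)$ is
bijective for affine $Y$, since $X$ is proper and geometrically integral. It is
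then a quasi-isomorphism for all $Y$. For $Y=X$, this says that the identity of
$X$ is $\A^1$-homotopic to a correspondence which factors through $\Spec k$.
Since $\Pic$ is a homotopy invariant presheaf with transfers, we get
$\Pic X=0$, a contradiction.
\end{proof}

\appendix

\section{Descent along admissible blow-ups}\label{a-BG}

Let $M=(X,D)\in\sA$, and let $X_\alpha$ run through the admissible blow-ups of
$X$. \'Etale schemes are taken separated and of finite type; over a
quasi-projective scheme they are quasi-projective. The first lemma is proved as
in \cite[\S 5.3]{KM}.

\begin{lemma}\label{l-plat}
Let $U\to X$ be \'etale and let $U'\to U$ be an admissible blow-up. For some
$\alpha$, the projection $U\times_XX_\alpha\to U$ factors through $U'$.
\end{lemma}

\begin{proof}
By \cite[5.2.2]{RG}, the strict transform of $U'$ is flat over some $X_\alpha$.
It is then flat and proper over $U\times_XX_\alpha$, and isomorphic to it over
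a dense open set, hence everywhere.
\end{proof}

\begin{lemma}\label{l-BG}
Let $\sigma$ be the Zariski (resp.\ Nisnevich) topology. Let $G$ be a presheaf
of complexes on the $X$-schemes which are open in (resp.\ \'etale over) some
$X_\alpha$. Assume that
\begin{enumerate}
\item $G(\emptyset)=0$ and $G$ has the Mayer-Vietoris property for $\sigma$;
\item the maps $G(X)\to G(X_\alpha)$ are quasi-isomorphisms;
\item for $U$ open in (resp.\ \'etale over) $X_\alpha$, each class in
$H^jG(U)$ vanishes $\sigma$-locally on some $U\times_{X_\alpha}X_\beta$.
\end{enumerate}
Then $G(X)$ is acyclic.
\end{lemma}

\begin{proof}
Let $\sH^j_\alpha$ be the $\sigma$-sheaf on $X_\alpha$ associated with $H^jG$.
By (1) and the Brown-Gersten theorem (see \cite[Th.~3.4]{CHSW}), there are
convergent spectral sequences
\[H^i_\sigma(X_\alpha,\sH^j_\alpha)\Rightarrow H^{i+j}G(X_\alpha),\]
concentrated in the columns $0\le i\le\dim X$. By (2), their colimit converges
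to the cohomology of $G(X)$. A class in $H^i_\sigma(X_\alpha,\sH_\alpha^j)$ is
represented by a cocycle with values in the presheaf $H^jG$, on a hypercover
whose terms are finite families \cite[V.7.4.1]{SGA4}. By (3), the pull-back of
this cocycle to some $X_\beta$ vanishes as a cochain with values in
$\sH^j_\beta$. So the colimit of the $E_2$-terms is zero.
\end{proof}

\begin{cor}\label{c-RZ}
In the Zariski case, (3) may be replaced by the following condition: for every
$(x_\alpha)\in\varprojlim X_\alpha$, the stalk
$\colim_\alpha\colim_{U\ni x_\alpha}G(U)$ is acyclic.
\end{cor}

\begin{proof}
Given a class in $H^jG(U)$, let $S_\beta\subset U\times_{X_\alpha}X_\beta$ be
the closed set where its germ is not zero. The $S_\beta$ form a projective
system with empty limit. They are compact Hausdorff spaces for the
constructible topology, so one of them is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-BG}]
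The locally acyclic complexes form a localising subcategory; stability under
cones follows from Lemma \ref{l-plat}. It contains the localising subcategory
$\mathcal L$ generated by the $\Z_\tr(Q)$, for $Q$ a Nisnevich complex. These
objects are compact, so there is an exact triangle $K_1\to K\to K_2$ in which
$K_1\in\mathcal L$ and $K_2$ kills the Nisnevich complexes. Then $K_2$ is
locally acyclic, hence acyclic by Lemmas \ref{l-plat} and \ref{l-BG}. So
$K\in\mathcal L$, and $\Hom(K,F)=0$.
\end{proof}

\section{Elementary lemmas on charts}

These are variants of the presentation lemmas of Quillen and Gabber, valid over
any field. Let $(A,\fm,\kappa)$ be a local ring of a smooth $k$-scheme of pure
dimension $d$. The transcendence degree of $\kappa$ is $e=d-\dim A$.

\begin{lemma}\label{l-exist}
If $\dim A>0$, then $A$ has a chart.
\end{lemma}

\begin{proof}
We first show that the field $\kappa$ is generated over $k$ by $d$ elements.
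Let $du_1,\dots,du_r$ be a basis of $\Omega_{\kappa/k}$. Then $r\le d$, and
$\kappa$ is finite separable over $k(u_1,\dots,u_r)$. This settles the case
$r<d$. If $r=d$, then, as $e<d$, we may assume that $u_d$ is algebraic over
$k_1=k(u_1,\dots,u_{d-1})$. The extension $\kappa/k_1$ is finite and
$\dim\Omega_{\kappa/k_1}\le1$, so it is simple.

Lift $d$ generators to $t_1,\dots,t_d\in A$. We may assume that
$dt_1,\dots,dt_r$ give a basis of $\Omega_{\kappa/k}$, which is the cokernel of
$\fm/\fm^2\to\Omega_{A/k}\otimes\kappa$. Adding suitable elements of $\fm$ to
$t_{r+1},\dots,t_d$, we make $dt_1,\dots,dt_d$ a basis of
$\Omega_{A/k}\otimes\kappa$. The $t_i$ then define a chart.
\end{proof}

\begin{lemma}\label{l-approx}
Let $\phi:A_0\to A$ be a chart and $\ell\ge2$. There is a finite chart
$\psi:A_0\to A$ with $\psi\equiv\phi\pmod{\fm^\ell}$.
\end{lemma}

\begin{proof}
Write $t_i$ for $\phi(t_i)$. We may assume that $t_1,\dots,t_e$ give a
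transcendence basis of $\kappa$, so that $k'=k(t_1,\dots,t_e)\subset A$. Write
$A=S_\fn$, where $S$ is a finitely generated $k'$-domain which contains the
$t_i$ and is essentially smooth over $k$. The ideal $\fn$ is maximal and
$\dim S=d-e$.

By Noether normalization, $S$ is finite over some $k'[z_{e+1},\dots,z_d]$.
Replacing each $z_j$ by a monic polynomial in $z_j$, we may assume that
$z_j\in\fn$. Let $s_1,\dots,s_r$ generate $S$ as a $k'[z]$-module. Let
$S_{\le a}$ be the $k'$-span of the $z^\nu s_i$ with $|\nu|\le a$. Choose
$m\ge\ell$ such that all $t_js_i$ lie in $S_{\le m-1}$, and put
$t'_j=t_j+z_j^m$ for $j>e$. Then
\[z_j^mz^\nu s_i\in t'_jS_{\le|\nu|}+S_{\le|\nu|+m-1}.\]
By induction on the degree, $S$ is generated as a module over
$k'[t'_{e+1},\dots,t'_d]$ by the $z^\nu s_i$ with all $\nu_j<m$. So $S$ is
finite over this ring, which is therefore a polynomial ring. It is flat over it
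because both rings are regular of the same dimension. The chart $\psi$ given by
$t_1,\dots,t_e,t'_{e+1},\dots,t'_d$ is finite, since $A$ is a local ring of
$S\otimes_{k'[t']}A_0$.
\end{proof}

\begin{thebibliography}{SGA4}
\bibitem{BV} A. Beilinson, V. Vologodsky {\it A DG guide to Voevodsky's
motives}, Geom. Funct. Anal. {\bf 17} (2008), 1709--1787.
\bibitem{CHSW} G. Corti\~nas, C. Haesemeyer, M. Schlichting, C. Weibel
{\it Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math.
{\bf 167} (2008), 549--573.
\bibitem{DS} A. Druzhinin, V. Sosnilo {\it Zariski-local framed
$\A^1$-homotopy theory}, \url{https://arxiv.org/abs/2108.08257}.
\bibitem{FP} O. Fujino, S. Payne {\it Smooth complete toric threefolds with no
nontrivial nef line bundles}, Proc. Japan Acad. Ser. A {\bf 81} (2005),
174--179.
\bibitem{KM} B. Kahn, H. Miyazaki {\it Mayer-Vietoris triangles for motives
with modulus}, \url{https://arxiv.org/abs/1809.05851}.
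\bibitem{KM2} B. Kahn, H. Miyazaki {\it Topologies on schemes and modulus
pairs}, Nagoya Math. J. {\bf 244} (2021), 283--313.
\bibitem{KMSY1} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki {\it Motives with
modulus, I: Modulus sheaves with transfers for non-proper modulus pairs},
\'Epijournal G\'eom. Alg\'ebrique {\bf 5} (2021), Art. 1.
\bibitem{KMSY2} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki {\it Motives with
modulus, II: Modulus sheaves with transfers for proper modulus pairs},
\'Epijournal G\'eom. Alg\'ebrique {\bf 5} (2021), Art. 2.
\bibitem{KMSY3} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki {\it Motives with
modulus, III: The categories of motives}, Ann. $K$-Theory {\bf 7} (2022),
119--178.
\bibitem{KeM} S. Kelly, H. Miyazaki {\it Modulus sheaves with transfers},
\url{https://arxiv.org/abs/2106.12837}.
\bibitem{MVW} C. Mazza, V. Voevodsky, C. Weibel {\it Lecture notes on motivic
cohomology}, Clay Math. Monographs {\bf 2}, AMS, 2006.
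\bibitem{Miy} H. Miyazaki {\it Nisnevich topology with modulus}, Ann.
$K$-Theory {\bf 5} (2020), 581--604.
\bibitem{Nee} A. Neeman {\it The connection between the $K$-theory localization
theorem of Thomason, Trobaugh and Yao and the smashing subcategories of
Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup. {\bf 25} (1992), 547--566.
\bibitem{RG} M. Raynaud, L. Gruson {\it Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. {\bf 13} (1971), 1--89 (first part).
\bibitem{Sai} S. Saito {\it Purity of reciprocity sheaves}, Adv. Math.
{\bf 366} (2020), 107067.
\bibitem{Tem} M. Temkin {\it Relative Riemann-Zariski spaces}, Israel J. Math.
{\bf 185} (2011), 1--42.
\bibitem{Voe} V. Voevodsky {\it Triangulated categories of motives over a
field}, {\it in} Cycles, transfers, and motivic homology theories, Ann. of
Math. Studies {\bf 143}, Princeton Univ. Press, 2000, 188--238.
\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier {\it Th\'eorie
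des topos et cohomologie \'etale des sch\'emas}, Vol. 2, Lect. Notes in Math.
{\bf 270}, Springer, 1972.
\end{thebibliography}

\end{document}
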